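\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Curl}{Curl}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Cof}{Cof}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\Lt}{\mathsf{L}^2}
\newcommand{\Cic}{\mathring{\mathsf{C}}{}^{\infty}}
\newcommand{\HC}{\mathsf{H}(\Curl;\om)}
\newcommand{\HCc}{\mathring{\mathsf{H}}(\Curl;\om)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dnorm}[1]{|\!|\!|#1|\!|\!|}

\title{\sc Korn's First Inequality in {\sf H}{\rm(Curl)}\\ by One Integration by Parts}
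\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Korn inequality of Neff, Pauly and Witsch for
incompatible tensor fields. If $\om\subset\rz^3$ is an open set contained in a
ball of radius $R$, then
\begin{equation}\label{main}
\norm{P}_{\Lt(\om)}\le\sqrt2\,\norm{\sym P}_{\Lt(\om)}+2R\,\norm{\Curl P}_{\Lt(\om)}
\end{equation}
for every $P\in\HCc$, that is, for square integrable tensor fields with square
integrable row-wise rotation and zero tangential trace. The proof consists of
one integration by parts against the coordinate functions, followed by the
Cauchy--Schwarz inequality. It involves no decomposition of $P$, no compactness
argument and no Fourier transform, and it does not presuppose an inequality of
Korn, Poincar\'e or Maxwell type. Nothing is assumed about $\p\om$, and the
factor $\sqrt2$ is optimal.
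\end{abstract}

\section{Introduction: Coercivity in Gradient Plasticity}

In gradient plasticity with plastic spin \cite{NCA}, the plastic distortion
$P:\om\to\rz^{3\times3}$ need be neither symmetric nor a gradient. The energy
sees only its symmetric part and the dislocation density $\Curl P$.
For a variational treatment one wants to know that
$$\int_\om|\sym P|^2+|\Curl P|^2$$
controls all of $P$ under the boundary condition $\nu\times P=0$.
Neff, Pauly and Witsch \cite{NPW11} proved this for bounded domains with
connected Lipschitz boundary. Their argument splits $P$ by the Helmholtz
decomposition. Korn's first inequality handles the gradient part, and the
Maxwell estimate, which rests on a compact embedding, handles the solenoidal
part. They treated higher dimensions in \cite{NPW12} and mixed boundary
conditions in \cite{NPW15}.

Other proofs have appeared since. Lewintan and Neff \cite{LN} combine Nye's
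formula with the Ne\v{c}as estimate and an indirect compactness argument.
Gmeineder and Spector \cite{GS}, see also \cite{GLN}, use the Helmholtz
decomposition on the whole space together with singular and fractional
integrals. For test fields this is the shortest earlier route we know, and it
already needs no assumption on $\p\om$. In $\Lt$ the singular integrals can be
replaced by Plancherel's theorem, but one still has to decompose the field and
to estimate a potential. Conti and Garroni \cite{CG} rely on a Hodge
decomposition of Bourgain and Brezis. These works also cover exponents or
boundary conditions that our argument does not reach. Our aim is to prove the
theorem of \cite{NPW11} by calculus alone.

The starting point is the textbook proof of Korn's first inequality, see e.g.\
\cite[Lemma 2.4]{Conti}. It uses that
$$|P|^2+(\tr P)^2-2|\sym P|^2=2\tr\Cof P$$
has integral zero when $P$ is the gradient of a test field. For a general test
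field $P$ we write instead
$$\int_\om\tr\Cof P=-\int_\om x\cdot\Div\Cof P.$$
The rows of $\Cof P$ are cross products of the rows of $P$. Hence $\Div\Cof P$
is bilinear in $P$ and $\Curl P$ and contains no other derivative of $P$.
So the integral is bounded by a multiple of
$\norm{P}_{\Lt(\om)}\norm{\Curl P}_{\Lt(\om)}$, and the theorem follows.

The ingredients are classical. The formula for $\Div\Cof P$ is the computation
behind Piola's identity $\Div\Cof\nabla v=0$. The multiplier $x$ goes back at
least to Rellich \cite{Rellich}, and multiplier identities have been used for
the inf-sup constant of the divergence by Payne \cite{Payne} and Liu
\cite{Liu}. We are not aware of an earlier proof of the inequality of
\cite{NPW11} along these lines.

Section \ref{defsec} fixes the notation and records two elementary formulas.
Section \ref{mainsec} contains the proof. Section \ref{twosec}, which is not
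needed for the main theorem, covers the planar version stated in \cite{NPW11}.
None of the proofs depends on the cited literature.

\section{Definitions and Preliminaries}\label{defsec}

Let $\om\subset\rz^3$ be a nonempty bounded open set. After a translation we
may assume that $|x|\le R$ for all $x\in\om$.

\subsection{Functions and Vector Fields}

We write $|\cdot|$ for the Euclidean norm of vectors and matrices,
$\norm{\,\cdot\,}$ for the norm of $\Lt(\om)$, and $e_1,e_2,e_3$ for the
standard basis. The space of smooth fields with compact support in $\om$ is
denoted by $\Cic(\om)$. For vector fields $a,b\in\Cic(\om)$ the product rule
gives $\div(a\times b)=b\cdot\curl a-a\cdot\curl b$. Since $e_k=\nabla x_k$,
integration by parts yields
\begin{equation}\label{parts}
\int_\om(a\times b)\cdot e_k=\int_\om x_k\,(a\cdot\curl b-b\cdot\curl a),
\qquad k=1,2,3.
\end{equation}

\subsection{Tensor Fields}

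For a tensor field $P$ with rows $P_1,P_2,P_3$, let $\Curl P$ be the tensor
field with rows $\curl P_1,\curl P_2,\curl P_3$, and let
$\sym P:=\frac12(P+P^T)$. As in \cite{NPW11}, $\HC$ consists of all
$P\in\Lt(\om)$ with $\Curl P\in\Lt(\om)$, normed by
$$\norm{P}_{\HC}^2:=\norm{P}^2+\norm{\Curl P}^2,$$
and $\HCc$ is the closure of $\Cic(\om)$ in this space.

Expanding the square gives $2|\sym P|^2=|P|^2+\sum_{i,j}P_{ij}P_{ji}$.
Therefore
\begin{equation}\label{algebra}
|P|^2+(\tr P)^2-2|\sym P|^2
=\sum_{i,j}(P_{ii}P_{jj}-P_{ij}P_{ji})
=2\sum_{\rm cyc}(P_i\times P_j)\cdot e_k,
\end{equation}
where the last sum runs over $(i,j,k)=(1,2,3),(2,3,1),(3,1,2)$.

\section{Main Results}\label{mainsec}

On $\HC$ consider the semi-norm
$$\dnorm{P}:=\big(\norm{\sym P}^2+\norm{\Curl P}^2\big)^{1/2}.$$

\begin{lem}\label{mainlem}
Every $P\in\HCc$ satisfies
$$\norm{P}\le\sqrt2\,\norm{\sym P}+2R\,\norm{\Curl P}.$$
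\end{lem}

\begin{proof}
Both sides are continuous on $\HC$, so we may take $P\in\Cic(\om)$.
Integrate \eqref{algebra} and apply \eqref{parts} to the rows of $P$:
\begin{equation}\label{identity}
\begin{aligned}
\norm{P}^2+\norm{\tr P}^2-2\norm{\sym P}^2
&=2\int_\om\sum_{\rm cyc}x_k\,(P_i\cdot\curl P_j-P_j\cdot\curl P_i)\\
&=2\int_\om x\cdot\sum_{l=1}^3Pe_l\times(\Curl P)e_l .
\end{aligned}
\end{equation}
The second line is the first one, sorted by the column index $l$.
By the Cauchy--Schwarz inequality the last integrand is at most
$R\,|P|\,|\Curl P|$, and so
$$\norm{P}^2\le2\norm{\sym P}^2+2R\,\norm{\Curl P}\,\norm{P}.$$
For nonnegative numbers, $t^2\le\alpha^2+\beta t$ implies $t\le\alpha+\beta$.
This proves the claim.
\end{proof}

The main theorem of \cite{NPW11} follows, for every bounded open set and with
an explicit constant.

\begin{theo}\label{maintheo}
The semi-norm $\dnorm{\,\cdot\,}$ is a norm on $\HCc$, equivalent to
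$\norm{\,\cdot\,}_{\HC}$. With $c:=1/\max\{\sqrt2,\,1+2R\}$,
$$c\,\norm{P}_{\HC}\le\norm{\sym P}+\norm{\Curl P}
\qquad\text{for all }P\in\HCc.$$
\end{theo}

\begin{proof}
Since $|\sym P|\le|P|$, Lemma \ref{mainlem} gives
\begin{align*}
\dnorm{P}\le\norm{P}_{\HC}&\le\norm{P}+\norm{\Curl P}\\
&\le\sqrt2\,\norm{\sym P}+(1+2R)\norm{\Curl P}
\le\frac{\sqrt2}{c}\,\dnorm{P}.\qedhere
\end{align*}
\end{proof}

\begin{rem}[The Boundary Condition]
On a Lipschitz domain one may also define $\nu\times P=0$ through Green's
formula, that is, by
$$\int_\om\curl P_n\cdot\varphi=\int_\om P_n\cdot\curl\varphi
\qquad\text{for all }\varphi\in\Cic(\rz^3),\ n=1,2,3.$$
No density theorem is needed to cover this definition. It says that the
extension of $P$ by zero lies in $\mathsf{H}(\Curl;\rz^3)$, and that its
rotation is the extension of $\Curl P$ by zero. Its mollifications converge
in that space and are test fields in balls of radius $R+\varepsilon$, with
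$\varepsilon\to0$. Applying Lemma \ref{mainlem} to them and passing to the
limit gives \eqref{main} for $P$.
\end{rem}

\begin{rem}[Korn's First Inequality and Sharpness]
If $v\in\mathsf{H}^1(\om,\rz^3)$ and $\nabla v\in\HCc$, then Lemma
\ref{mainlem} reads
$$\norm{\nabla v}\le\sqrt2\,\norm{\sym\nabla v}.$$
This is the tangential variant of Korn's inequality from \cite{NPW11}, with the
classical constant. By \eqref{identity}, equality holds for every solenoidal
$v\in\Cic(\om)$. Hence the factor $\sqrt2$ in \eqref{main} cannot be lowered,
whatever factor is put in front of $\norm{\Curl P}$. We do not claim that $2R$
is optimal, nor that it always improves on the constant of \cite{NPW11}, which
is expressed through the Maxwell constant of $\om$.
\end{rem}

\begin{rem}[Trace-Free Variant]
Let $\dev S:=S-\frac13(\tr S)\id$. The left-hand side of \eqref{identity}
equals $\norm{P}^2+\frac13\norm{\tr P}^2-2\norm{\dev\sym P}^2$. So the same
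proof gives \eqref{main} with $\dev\sym P$ in place of $\sym P$. Estimates of
this type, with mixed boundary conditions, are due to Bauer, Neff, Pauly and
Starke \cite{BNPS}.
\end{rem}

\section{Two Dimensions: Primitives in Place of the Multiplier}\label{twosec}

For a planar vector field put $\curl a:=\p_1a_2-\p_2a_1$, and define $\Curl$
row-wise as before. The planar estimate is stated in \cite[Section 4]{NPW11}
for simply connected bounded Lipschitz domains. Garroni, Leoni and Ponsiglione
\cite{GLP} had obtained a related estimate in which $\Curl P$ is only a measure
and the skew-symmetric part of $P$ has mean zero. We consider only the
$\Lt$-version.

In the plane there is no third coordinate to serve as a multiplier in
\eqref{parts}. Two primitives, taken from opposite sides of the domain, can
be used instead.

\begin{theo}
Let $\om\subset(0,d)\times\rz$ be open. Then every $P\in\HCc$ satisfies
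$$\norm{P}\le\sqrt2\,\norm{\sym P}+\sqrt2\,d\,\norm{\Curl P}.$$
\end{theo}

\begin{proof}
We may take $P\in\Cic(\om)$, extended by zero, and compute all integrals and
norms on the strip $(0,d)\times\rz$. Let $a,b$ be the rows of $P$ and put
$$u(x):=\int_0^{x_1}a_1(t,x_2)\,dt,\qquad w(x):=\int_d^{x_1}b_1(t,x_2)\,dt.$$
Since $\p_1u=a_1$ and $\p_1w=b_1$, the product rule gives
$$\det P+u\curl b-w\curl a=\p_1(ub_2-wa_2-u\,\p_2w)+\p_2(wa_1).$$
Now $u$ vanishes near $x_1=0$, $w$ vanishes near $x_1=d$, and both vanish for
large $|x_2|$. Thus all four products on the right have compact support in the
strip, and the right-hand side has integral zero.

By the Cauchy--Schwarz inequality
$|u(x)|^2\le x_1\int_0^d|a_1(t,x_2)|^2\,dt$, so
$\norm{u}\le\frac{d}{\sqrt2}\norm{a_1}$. Likewise
$\norm{w}\le\frac{d}{\sqrt2}\norm{b_1}$. Hence
$$\int\det P=\int(w\curl a-u\curl b)\le\frac{d}{\sqrt2}\,\norm{P}\,\norm{\Curl P}.$$
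The first equality in \eqref{algebra} holds in any dimension, and in the plane
its right-hand side is $2\det P$. Therefore
$$\norm{P}^2\le2\norm{\sym P}^2+\sqrt2\,d\,\norm{\Curl P}\,\norm{P},$$
and we conclude as in Lemma \ref{mainlem}.
\end{proof}

\end{document}
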